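\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},itemsep=2pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\lift}{\bar{G}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2.}\par\smallskip}

\title{Cycle partitions of dense regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gruslys and Letzter proved that if $d=\Omega(n)$ and $n$ is large, then every $d$-regular graph on $n$ vertices has a vertex partition into at most $n/(d+1)$ cycles. We give a short proof of this theorem which needs no robust expanders, regularity, flows or random choices. It also yields their bound of $n/(2d)$ for path partitions of dense regular bipartite graphs.
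\end{abstract}

\section{Introduction}\label{sec:intro}

By Dirac's theorem \cite{dirac}, a $d$-regular graph on $n\ge3$ vertices is Hamiltonian when $d\ge n/2$. Jackson \cite{jackson} showed that $d\ge n/3$ suffices if the graph is $2$-connected. For smaller degrees one may ask instead how many disjoint paths or cycles it takes to cover the vertices. Disjoint copies of $K_{d+1}$ require $n/(d+1)$ of them, and Magnant and Martin \cite{mm} conjectured that $n/(d+1)$ paths are always enough. After an approximate result of Han \cite{han}, Gruslys and Letzter \cite{gl} established the conjecture for dense graphs, in the following stronger form.

\begin{thm}[Gruslys and Letzter]\label{thm:main}
Let $c>0$ and let $n$ be sufficiently large in terms of $c$. Every $d$-regular graph on $n$ vertices with $d\ge cn$ has a vertex partition into at most $n/(d+1)$ cycles.
\end{thm}

Lo, Patel and Y{\i}ld{\i}z \cite{lpy} extended Theorem~\ref{thm:main} to digraphs. For paths, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{cdghmm} obtained the bound $2n/(d+1)$ for all $d$, and a recent preprint of Liu and Gao \cite{lg} proves the conjecture in full. These two papers use rotations and do not produce cycles. Indeed, a sparse regular graph of odd degree may have no partition into cycles at all.

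As far as we know, the only proofs of Theorem~\ref{thm:main} are those in \cite{gl,lpy}. Both follow a strategy of K\"uhn, Lo, Osthus and Staden \cite{klos}: divide the graph into well-connected pieces, correct their imbalances with a few paths, and apply the theorem of K\"uhn, Osthus and Treglown \cite{kot} that robust outexpanders are Hamiltonian. In both, the correcting paths come from a long flow argument.

Our proof keeps this outline but replaces its two hard ingredients. The flow argument becomes a greedy choice of edges, and the theorem on robust outexpanders becomes a direct exchange argument. We quote only three classical results: Hall's theorem, Erd\H{o}s's theorem on complete partite hypergraphs, and the closure lemma of Bondy and Chv\'atal. A few more lines give the second theorem of \cite{gl}.

\begin{thm}[Gruslys and Letzter]\label{thm:bip}
Let $c>0$ and let $n$ be sufficiently large in terms of $c$. Every bipartite $d$-regular graph on $n$ vertices with $d\ge cn$ has a vertex partition into at most $n/(2d)$ paths.
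\end{thm}

\section{Overview}\label{sec:overview}

\subsection{Outline of the proof}

We regard each edge as two opposite arcs, and a partition into cycles as a perfect matching in the bipartite double cover, or \emph{lift}, of the graph. First we cut the lift into as many large pieces as we can while destroying only $o(n^2)$ edges. Following \cite{gl}, we call the pieces \emph{clumps}. The lift was used for balancing in \cite{gl}, and the idea of partitioning it directly comes from \cite{lpy}.

Next we discard all arcs between clumps except for a small acyclic set, chosen greedily so that Hall's condition survives. In the remaining digraph we take a partition into as few directed cycles as possible. By acyclicity, every cycle uses an arc inside some clump. By minimality, no two cycles use the same clump. To prove the latter we switch along a blow-up of a short cycle in an auxiliary digraph. Switching along blow-ups supplied by Erd\H{o}s's theorem is an idea of Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{bjps}, who used it to control the number of cycles in a $2$-factor of a Hamiltonian graph. Related merging arguments occur in proofs by the regularity method, for instance in \cite{os}.

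At this point we have at most one cycle too many, and this can happen only if the graph is close to a disjoint union of cliques. As in \cite{gl}, we then either join two of the cliques by two disjoint edges or reach a contradiction by counting edges, although our count is shorter.

\subsection{Key lemmas}

Fix $c\in(0,1)$ and put $\delta=c^2/6$. If either theorem fails for $c$, then it has arbitrarily large counterexamples. Throughout the paper, therefore, $G$ runs through a sequence of $d$-regular graphs with vertex set $V$, where $n=|V|\to\infty$ and $d\ge cn$. Asymptotic notation refers to this sequence, all statements are made for large $n$, and all constants, including implicit ones, depend only on the sequence.

For $S,T\subseteq V$, not necessarily disjoint, $e(S,T)$ is the number of arcs of $G$ from $S$ to $T$; we write $e_D(S,T)$ for the same count in a digraph $D$. A \emph{cycle factor} of $D$ is a permutation $\sigma$ of its vertices such that $v\sigma(v)$ is an arc for every $v$. Cycles of length two are allowed here, but the cycle factor that we finally use will have none. The lift $\lift$ is the $d$-regular bipartite graph on two copies of $V$ in which each arc $uv$ joins the first copy of $u$ to the second copy of $v$.

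Let $\Gamma$ be $G$ or $\lift$. A \emph{$k$-split} of $\Gamma$ is a partition of its vertices into $k$ parts, each of size at least $\delta n$. Its \emph{cost} is the number of edges between different parts, and it is \emph{cheap} if its cost is $o(n^2)$.

\begin{obs}\label{obs:split}
Suppose that $\Gamma$ has a cheap $k$-split. Then $k\le 2/c$. Moreover, in a $k$-split of minimum cost, every part has size at least $d-o(n)$ and every vertex has at least $3\delta n$ neighbours in its own part.
\end{obs}

\begin{proof}
Take a $k$-split of minimum cost. At least $|U|(d-|U|)$ edges leave a part $U$, and $|U|\ge\delta n$, so $|U|\ge d-o(n)$. Hence $k\le 2/c+o(1)$, and so $k\le 2/c$, as $k$ is an integer. Moving one vertex to another part gives another $k$-split. By minimality, each vertex therefore has at least $d/k\ge3\delta n$ neighbours in its own part.
\end{proof}

Given two partitions $X_1,\dots,X_r$ and $Y_1,\dots,Y_r$ of $V$, call an arc \emph{internal} if it goes from $X_i$ to $Y_i$ for some $i$, and \emph{crossing} otherwise. The first lemma provides the clumps $(X_i,Y_i)$.

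\begin{lem}\label{lem:clumps}
After passing to a subsequence, there are constants $r\in\mathbb N$ and $\zeta>0$, and partitions $X_1,\dots,X_r$ and $Y_1,\dots,Y_r$ of $V$, such that:
\begin{enumerate}
\item\label{it:cross} there are $o(n^2)$ crossing arcs;
\item\label{it:deg} every vertex is the tail of at least $3\delta n$ internal arcs and the head of at least $3\delta n$ internal arcs;
\item\label{it:size} $|X_i|=|Y_i|+o(n)$ and $|Y_i|\ge3\delta n$ for every $i$;
\item\label{it:exp} if $S\subseteq X_i$ and $T\subseteq Y_i$ satisfy $|S|+|T|\ge|Y_i|-\zeta n$, then $e(S,T)\ge\zeta|S||T|$.
\end{enumerate}
\end{lem}

The second lemma takes the place of the Hamiltonicity of robust outexpanders.

\begin{lem}\label{lem:merge}
Let $\zeta>0$ be a constant, let $D$ be a digraph on $V$, and let $\sigma$ be a cycle factor of $D$ with as few cycles as possible. Suppose that $A\subseteq V$ has size $\Omega(n)$ and that
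\[
e_D\bigl(S,\sigma(A\sm S)\bigr)\ge\zeta|S||A\sm S|\qquad\text{for all }S\subseteq A.
\]
Then $A$ lies on a single cycle of $\sigma$.
\end{lem}

The third lemma selects the crossing arcs that we keep.

\begin{lem}\label{lem:balance}
For partitions as in Lemma~\ref{lem:clumps}, there is a set $F$ of $o(n)$ crossing arcs that contains no directed cycle (not even one of length two), such that the digraph formed by $F$ and all internal arcs has a cycle factor.
\end{lem}

\subsection{Proof of the main result}

The three lemmas combine as follows.

\begin{prop}\label{prop:cycles}
After passing to a subsequence, $V$ has a partition into cycles of $G$ whose vertex sets form a cheap split of $G$.
\end{prop}

\begin{proof}
Apply Lemmas~\ref{lem:clumps} and~\ref{lem:balance}. Let $D$ consist of $F$ and the internal arcs, and let $\sigma$ be a cycle factor of $D$ with as few cycles as possible. Put $A_i=\{v\in X_i:\sigma(v)\in Y_i\}$. As $|F|=o(n)$, the sets $A_i$ and $\sigma(A_i)$ miss only $o(n)$ vertices of $X_i$ and $Y_i$, respectively. For $S\subseteq A_i$ we can thus apply Lemma~\ref{lem:clumps}\ref{it:exp} with $T=\sigma(A_i\sm S)$, and all the arcs that it counts belong to $D$. By Lemma~\ref{lem:merge}, the set $A_i$ lies on a single cycle of $\sigma$, which then also contains $\sigma(A_i)$.

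Since $F$ is acyclic, every cycle of $\sigma$ uses an internal arc. It therefore meets, and hence contains, some $A_i$, so its length is at least $\delta n$. An arc of $G$ between different cycles is crossing, or has its tail in some $X_i\sm A_i$, or has its head in some $Y_i\sm\sigma(A_i)$. There are $o(n^2)$ such arcs.
\end{proof}

A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path. We need the following form of the closure lemma.

\begin{thm}[Bondy and Chv\'atal \cite{bc}]\label{thm:closure}
Let $u,v$ be distinct non-adjacent vertices of an $N$-vertex graph $H$ whose degrees sum to at least $N+1$. If $H+uv$ is Hamilton-connected, then so is $H$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ runs through counterexamples. Proposition~\ref{prop:cycles} gives a partition into $k$ cycles, so $n<k(d+1)$. It also shows that $G$ has a cheap $k$-split. Let $U_1,\dots,U_k$ be a $k$-split of $G$ of minimum cost. By Observation~\ref{obs:split}, $k$ is bounded and $|U_i|\ge d-o(n)$ for every $i$. It follows that $k-1\le n/(d+1)$ and, since $n<k(d+1)$, that $|U_i|=d+o(n)$ for every $i$.

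The graph $G[U_i]$ has average degree $d-o(n)$, and hence $o(n^2)$ non-edges. So all but $o(n)$ of its vertices have degree at least $|U_i|-\delta n$. Its minimum degree is at least $3\delta n$, so Theorem~\ref{thm:closure} lets us add all missing edges at these vertices. All degrees are then $|U_i|-o(n)$, and we may add the remaining edges too. Thus $G[U_i]$ is Hamilton-connected, and in particular Hamiltonian.

If two disjoint edges join $U_i$ to $U_j$, where $i\ne j$, then they extend to a cycle with vertex set $U_i\cup U_j$. This gives a partition of $V$ into $k-1\le n/(d+1)$ cycles, a contradiction. So the edges between any two parts form a star, and there is a set $Z$ of $z\le k^2$ vertices that meets every edge between different parts.

Let $s_i\le z$ be the least number of neighbours that a vertex of $U_i\sm Z$ has in $Z$. The other neighbours of such a vertex lie in $U_i\sm Z$, so $|U_i\sm Z|\ge d+1-s_i$. Summing over $i$ gives $\sum_i s_i\ge k(d+1)-(n-z)\ge z+1$. Counting the edges that leave $Z$, we obtain
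\[
dz\;\ge\;\sum_i s_i\,|U_i\sm Z|\;\ge\;(z+1)(d+1-z)\;=\;dz+d+1-z^2 .
\]
Hence $z^2>d$, which is impossible because $z$ is bounded.
\end{proof}

\subsection{Proof of the bipartite analogue}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Suppose that $G$ runs through counterexamples, and take the $k$ cycles given by Proposition~\ref{prop:cycles}. Then $k>n/(2d)$. Each of these cycles $C$ has half of its vertices on either side of $G$, so at least $|C|(d-|C|/2)$ edges leave it. Since the split is cheap, $|C|\ge2d-o(n)$, and so $k-1\le n/(2d)$. Some cycle has fewer than $2d$ vertices, and therefore sends an edge to another cycle. One path covers these two cycles, so $V$ has a partition into $k-1$ paths, a contradiction.
\end{proof}

\subsection{Structure of the paper}

Sections~\ref{sec:clumps}, \ref{sec:merge} and~\ref{sec:balance} contain the proofs of Lemmas~\ref{lem:clumps}, \ref{lem:merge} and~\ref{lem:balance}, and can be read in any order. Section~\ref{sec:conclusion} discusses the scope of the method.

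\section{Partitioning the lift into clumps}\label{sec:clumps}

\begin{proof}[Proof of Lemma~\ref{lem:clumps}]
Let $r$ be the largest integer such that $\lift$ has a cheap $r$-split along some subsequence. It exists because the $1$-split is cheap and no split has more than $2/\delta$ parts. Pass to such a subsequence. By the maximality of $r$, there is a constant $\zeta\in(0,\delta/2]$ such that every $(r+1)$-split of $\lift$ costs at least $4\zeta n^2$.

Take an $r$-split of minimum cost, and let its $i$th part consist of the first copies of the vertices in $X_i$ and the second copies of those in $Y_i$. Then \ref{it:cross} holds, and Observation~\ref{obs:split} gives \ref{it:deg}. In particular $|X_i|,|Y_i|\ge3\delta n$. Both $d|X_i|$ and $d|Y_i|$ equal $e(X_i,Y_i)+o(n^2)$, so \ref{it:size} follows.

Let $S$ and $T$ be as in \ref{it:exp}, and put $S'=X_i\sm S$ and $T'=Y_i\sm T$. Then $|T'|\le|S|+\zeta n$ and $|S'|\le|T|+\zeta n+o(n)$. If $|S|\le\delta n$, then $|T'|\le2\delta n$, so by \ref{it:deg} every vertex of $S$ sends at least $\delta n\ge\zeta|T|$ arcs to $T$. Similarly, if $|T|\le\delta n$, then every vertex of $T$ receives at least $\delta n\ge\zeta|S|$ arcs from $S$.

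So assume that $|S|,|T|>\delta n$. Replacing the clump $(X_i,Y_i)$ by $(S,T')$ and $(S',T)$ gives an $(r+1)$-split, whence
\[
e(S,T)+e(S',T')\ge4\zeta n^2-o(n^2).
\]
On the other hand, $e(S',T')+e(S,T')\le d|T'|$ and $e(S,T)+e(S,T')\ge d|S|-o(n^2)$, so
\[
e(S',T')-e(S,T)\le d(|T'|-|S|)+o(n^2)\le\zeta n^2+o(n^2).
\]
Together these inequalities give $e(S,T)\ge\zeta n^2\ge\zeta|S||T|$.
\end{proof}

\section{Merging cycles within a clump}\label{sec:merge}

We use the following theorem, which says that a dense $q$-partite hypergraph contains a complete one with parts of size three.

\begin{thm}[Erd\H{o}s \cite{erdos}]\label{thm:erdos}
Let $q\in\mathbb N$ and $\alpha>0$, and let $n$ be sufficiently large. If $L_1,\dots,L_q$ are sets of size at most $n$, then every subset of $L_1\times\dots\times L_q$ of size at least $\alpha n^q$ contains a product $B_1\times\dots\times B_q$ with $|B_1|=\dots=|B_q|=3$.
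\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Assume that $\zeta\le1$, and write $N=|A|$. Define a digraph $H$ on $A$ by letting $u\to v$ whenever $u\sigma(v)$ is an arc of $D$. Then $H$ has a loop at every vertex, and $e_H(S,A\sm S)\ge\zeta|S||A\sm S|$ for all $S\subseteq A$. In particular, all in-degrees and out-degrees are at least $1+\zeta(N-1)\ge\zeta N$. We begin with a standard connecting statement, in which the implicit constants do not depend on $u$ and $v$.

\begin{claim}\label{claim:walks}
For all $u,v\in A$ there is an integer $\ell$, with $0\le\ell=O(1)$, such that $H$ has $\Omega(n^\ell)$ walks from $u$ to $v$ with exactly $\ell$ interior vertices.
\end{claim}

\begin{proof}
Put $\eps=\zeta^2/2$. Let $R_0$ be the out-neighbourhood of $u$, and obtain $R_{j+1}$ from $R_j$ by adding all vertices with at least $\eps N$ in-neighbours in $R_j$. If $v\notin R_{j+1}$, then $|A\sm R_j|\ge\zeta N-\eps N\ge\eps N$. The vertices of $A\sm R_j$ have on average at least $\zeta|R_j|\ge2\eps N$ in-neighbours in $R_j$, so at least an $\eps$-fraction of them belong to $R_{j+1}$. Thus $|R_{j+1}|\ge|R_j|+\eps^2N$, and it follows that $v\in R_j$ for some $j\le\eps^{-2}+1$.

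By induction on $j$, every vertex of $R_j$ is reached from $u$ by $\Omega(n^\ell)$ walks with $\ell$ interior vertices, for some $\ell\le j$. Indeed, this is trivial for $j=0$, and a vertex of $R_{j+1}\sm R_j$ has at least $\eps N/(j+1)$ in-neighbours in $R_j$ that share a value of $\ell$.
\end{proof}

Suppose that $A$ meets more than one cycle of $\sigma$. We shall construct a cycle factor with fewer cycles.

\step{1}{Finding a blown-up cycle in $H$}

Choose a cycle $C$ of $\sigma$ with $0<|A\cap C|\le N/2$. By averaging, some $x\in A\cap C$ has at least $\zeta N/2$ out-neighbours in $H$ outside $C$. For each such out-neighbour $a$ and each in-neighbour $b$ of $x$, use Claim~\ref{claim:walks} to walk from $a$ to $b$ and back to $a$. The two lengths are the same for $\Omega(n^2)$ of the pairs $(a,b)$. So there are integers $1<p\le q=O(1)$ and $\Omega(n^q)$ sequences $(v_1,\dots,v_q)$ satisfying
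\begin{equation}\label{eq:walk}
v_1\to v_2\to\dots\to v_q\to v_1,\qquad x\to v_1,\qquad v_p\to x,\qquad v_1\notin C.
\end{equation}

Let $\gamma>0$ be a small constant. Partition $V$ into $O(1/\gamma)$ \emph{cells} of size at most $\gamma n$, by cutting the cycles of $\sigma$ longer than $\gamma n$ into intervals and grouping the other cycles greedily. Each cell is then an interval of one cycle or a union of whole cycles. At most $q^2\gamma n^q$ sequences have two of $x,v_1,\dots,v_q$ in the same cell, so $\Omega(n^q)$ sequences satisfying \eqref{eq:walk} do not, if $\gamma$ is small enough. By the pigeonhole principle and Theorem~\ref{thm:erdos}, there are triples $B_1,\dots,B_q$, lying in distinct cells that avoid $x$, such that every sequence in $B_1\times\dots\times B_q$ satisfies \eqref{eq:walk}.

\step{2}{Switching along it}

Delete one vertex from each $B_j$ with $p<j\le q$. Let $W=\{x\}\cup B_1\cup\dots\cup B_q$ and $B_{q+1}=B_1$. Define two partitions $P_1,\dots,P_q$ and $Q_1,\dots,Q_q$ of $W$ by setting $P_j=B_j$ and $Q_j=B_{j+1}$, and then adding $x$ to $P_q$ and to $Q_p$. The deletions ensure that $|P_j|=|Q_j|$ for every $j$. By \eqref{eq:walk}, and by the loop at $x$ if $p=q$, all arcs from $P_j$ to $Q_j$ are present in $H$.

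Consequently, every permutation that agrees with $\sigma$ outside $W$ and maps each $P_j$ onto $\sigma(Q_j)$ is a cycle factor of $D$. Among these permutations, let $\pi$ have the fewest cycles. Each $P_j$ lies on a single cycle of $\pi$, because exchanging the images of two vertices on different cycles merges those cycles.

Fix $j<q$. The set $B_{j+1}$ has at least two vertices and is the intersection of $W$ with a cell. Hence there is $w\in B_{j+1}$ such that the first vertex of $W$ among $\sigma(w),\sigma^2(w),\dots$ again lies in $B_{j+1}$: take the earliest vertex of $B_{j+1}$ if the cell is an interval, and any vertex of $B_{j+1}$ otherwise. As $w\in Q_j$, the permutation $\pi$ sends some vertex of $P_j$ to $\sigma(w)$. From there it follows $\sigma$ until it reaches $B_{j+1}\subseteq P_{j+1}$. So $P_j$ and $P_{j+1}$ lie on the same cycle of $\pi$.

Thus $W$ lies on one cycle of $\pi$. It meets at least two cycles of $\sigma$, since $x\in C$ and $B_1\cap C=\emptyset$. The cycles that avoid $W$ are the same for both permutations, so $\pi$ has fewer cycles than $\sigma$, a contradiction.
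\end{proof}

\section{Balancing the clumps}\label{sec:balance}

In this section a \emph{matching} is a set of arcs with distinct tails and distinct heads, that is, a matching in $\lift$. The point of the proof is that Hall's condition asks for boundedly many matchings, which need not be compatible with each other. We can therefore choose them one at a time, starting with the smallest.

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
For $I\subseteq\{1,\dots,r\}$, let $X_I=\bigcup_{i\in I}X_i$ and $Y_I=\bigcup_{i\in I}Y_i$, and put $m_I=|X_I|-|Y_I|$. Then $m_I=o(n)$ by Lemma~\ref{lem:clumps}\ref{it:size}. By regularity, at least $m_Id$ arcs go from $X_I$ to $V\sm Y_I$, and all of them are crossing.

\step{1}{Choosing the arcs}

For each $I$ with $m_I>0$ we choose a matching $M_I$ of $m_I$ arcs from $X_I$ to $V\sm Y_I$, treating the sets $I$ in non-decreasing order of $m_I$. When we come to $I$, write $m=m_I$ and fix a set $E$ of exactly $md$ arcs from $X_I$ to $V\sm Y_I$. Call a vertex of $G$ \emph{busy} if it is incident with more than $\delta n$ arcs of $E$, or with an arc already chosen for this or an earlier matching. By our choice of order, there are never more than $2m/\delta+2^{r+1}m=O(m)$ busy vertices. We add arcs of $E$ to $M_I$ one by one, requiring that each new arc has an end that is not yet busy.

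To see that this is possible, suppose that $M_I$ has fewer than $m$ arcs so far. Each of them has an end incident with at most $\delta n$ arcs of $E$. By Lemma~\ref{lem:clumps}\ref{it:deg}, it therefore shares its tail or its head with at most $\delta n+(d-3\delta n)$ arcs of $E$, itself included. So at least
\[
md-m(d-2\delta n)=2\delta mn
\]
arcs of $E$ extend $M_I$ to a larger matching. Only $O(m^2)=o(mn)$ arcs have two busy ends, so we can continue.

Let $F$ be the union of the matchings $M_I$. Then $|F|=o(n)$. Moreover, $F$ contains no directed cycle, since both ends of the last arc chosen on such a cycle would have been busy.

\step{2}{Checking Hall's condition}

Let $D$ consist of $F$ and the internal arcs, and suppose that $D$ has no cycle factor. By Hall's theorem, there are sets $S,T\subseteq V$ with $|S|+|T|>n$ and $e_D(S,T)=0$. Put $S_i=S\cap X_i$ and $T_i=T\cap Y_i$, so that $e(S_i,T_i)=0$. If $S_i$ or $T_i$ is empty, then $|S_i|+|T_i|\le|Y_i|+o(n)$. Otherwise $|S_i|+|T_i|<|Y_i|-\zeta n$, by Lemma~\ref{lem:clumps}\ref{it:exp}. The second case cannot occur for any $i$, as summing over $i$ would give $|S|+|T|<n$.

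So, with $I=\{i:T_i=\emptyset\}$, we have $S\subseteq X_I$ and $T\subseteq V\sm Y_I$. Since $|X_I|+|V\sm Y_I|=n+m_I$,
\[
|X_I\sm S|+|(V\sm Y_I)\sm T|=n+m_I-|S|-|T|<m_I .
\]
In particular $m_I>0$, and some arc of the matching $M_I$ has its tail in $S$ and its head in $T$. This contradicts $e_D(S,T)=0$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Proposition~\ref{prop:cycles} uses only that every vertex has in-degree and out-degree $d$, so it applies equally to dense regular digraphs. In an oriented graph, each resulting cycle $C$ satisfies $d|C|-o(n^2)\le\binom{|C|}{2}$, and hence has length at least $2d-o(n)$. It follows that, for fixed $\eps>0$ and large $n$, every $d$-regular oriented graph with $d\ge(1/4+\eps)n$ is Hamiltonian. This recovers a theorem of Lo, Patel and Y{\i}ld{\i}z \cite{lpy-approx}. We do not recover the exact bounds for digraphs in \cite{lpy}, because our treatment of the nearly extremal case is specific to undirected graphs.

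As we argue with a sequence of counterexamples, we obtain no explicit bound on $n$ in terms of $c$. Gruslys and Letzter \cite{gl} raised the possibility that Theorem~\ref{thm:main} holds for $d\ge n^{1-\eps}$, for some $\eps>0$. Our proof does not reach this range, and it would be interesting to know whether a variant of it does.

\end{document}
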